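\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{alg}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\CQ}{\textup{\textsc{Capped-Quantile}}}

\title{Two Facilities on a Line with MAC Advice:\\
Ratio $2.05$ with Randomization and $\Theta(\delta n)$ without}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study strategyproof $2$-facility location on a line when the mechanism receives a predicted location for each of the $n$ agents, and a $\delta$-fraction of the predictions may be arbitrarily wrong. Barak, Gupta and Talgam-Cohen introduced this model and gave a randomized $(3.6+O(\delta))$-approximation for the social cost. They asked for a better ratio, and whether a constant ratio is possible deterministically. A ratio of $3.519$ has since been obtained without predictions.

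We give a randomized strategyproof mechanism with ratio $\rho+O(\delta)$, where $\rho=1+2/\ln(27/4)<2.048$. It is based on a new $\rho$-approximate rule for placing a second facility when the first is fixed; the previous ratio for that problem was $3$. We answer the deterministic question in the negative: for $\delta n\ge1$, the optimal deterministic ratio is $\Theta(\delta n)$. Finally, we prove a randomized lower bound of $1.219$ for every $\delta>0$, which also improves the lower bound of $1.207$ known without predictions.
\end{abstract}

\section{Introduction}\label{sec:intro}

In $2$-facility location, $n$ strategic agents report points on the real line, a mechanism opens two facilities, and each agent pays her distance to the nearer one. The aim is to keep the total cost close to optimal while giving no agent a reason to lie. A planner often has prior data on where the agents are, although some of it may be badly wrong. Barak, Gupta and Talgam-Cohen~\cite{BGT} model such data as \emph{mostly approximately correct} (MAC) predictions. Their main theorem is a strategyproof mechanism with expected approximation ratio $3.6+O(\delta)$, where $\delta$ is the fraction of wrong predictions.

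\paragraph{The limits of proportional sampling.}
Their mechanism computes one facility from the predictions. It opens the other at an agent drawn with probability proportional to her distance from the first, as in Lu et al.~\cite{LSWZ}. The following instance, essentially from~\cite{BGT}, shows that a better choice of the first facility can only go so far.

\begin{example}\label{ex:three}
There are $s$ agents at $1$, one agent at $2$, and a much larger crowd at $0$, where the first facility is opened. The optimal cost is $1$. Proportional sampling selects the point $2$ with probability $2/(s+2)$, so its expected cost tends to $3$.
\end{example}

Moreover, Jia~\cite{Jia} now achieves ratio $3.519$ with no predictions at all. This gives new weight to two problems posed in~\cite{BGT}.

\begin{question}\label{q:main}
How far can MAC predictions reduce the randomized approximation ratio? Do they allow a constant ratio without randomization?
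\end{question}

We reduce the randomized ratio to below $2.05$ for small $\delta$, and we determine the deterministic ratio up to a constant factor.

\subsection{The Model}

The true locations are $X=(x_1,\dots,x_n)\in\R^n$. The predictions $X'\in\R^n$ satisfy $x'_i\ne x_i$ for at most $r:=\lfloor\delta n\rfloor$ indices, where $\delta\in[0,1/2)$ is known. This is the $\mathrm{MAC}(0,\delta)$ model, in which the main theorem of~\cite{BGT} is proved. A mechanism maps the predictions and the reports to a distribution over pairs of points. It is \emph{strategyproof} if, for all predictions and all reports of the others, each agent minimizes her expected cost by reporting truthfully. Thus strategyproofness must hold even when the predictions are not MAC. The approximation ratio is measured over pairs $X,X'$ that differ in at most $r$ coordinates.

\subsection{Our Results}

Throughout, let
\[
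c:=\frac1{\ln(27/4)}=0.5236\ldots,\qquad \rho:=1+2c=2.0473\ldots.
\]
\begin{enumerate}
\item Our main result is a \emph{randomized} strategyproof mechanism with ratio $\rho+O(\delta)$ (Theorem~\ref{thm:main}). For a sufficiently small constant $\delta$ this improves on both $3.6+O(\delta)$~\cite{BGT} and $3.519$~\cite{Jia}.
\item For the \emph{second facility location} problem on a line, in which one facility is already fixed, we obtain ratio $\rho$ without predictions (Theorem~\ref{thm:second}). The previous ratio was $3$~\cite{BGT}.
\item For $\delta n\ge1$ the best \emph{deterministic} ratio is $\Theta(\delta n)$ (Theorems~\ref{thm:detlower} and~\ref{thm:detupper}). In particular, no constant ratio is possible for any fixed $\delta>0$.
\item For every $\delta>0$, no randomized strategyproof mechanism has ratio $1.219$ for large $n$ (Theorem~\ref{thm:randlower}).
\end{enumerate}

We do not determine the optimal randomized constant. We have also not optimized the dependence on $\delta$: our proof gives ratio $\rho+2\cdot10^5\,\delta$ for $\delta\le10^{-6}$.

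\subsection{Our Techniques}

\paragraph{Sampling a weighted quantile.}
Weight each agent by her distance from the first facility. Proportional sampling then amounts to choosing a uniformly random weighted quantile. We lower the density at extreme quantiles. An agent's probability per unit of weight is at most $c/A$ and at most $2c/B$, where $A$ and $B$ are the weights before and after her on her side of the first facility. These two caps let us charge the damage of selecting her to $2c$ times her own optimal cost. They also decrease when weight is added, which is what makes the rule strategyproof. The constant $c$ is the one for which the caps leave room for total probability exactly one.

\paragraph{Using only the extreme reports.}
A first facility computed from the predictions is in general not part of a near-optimal solution. We recover this loss by sampling only among the outermost reports and giving the remaining probability to a predicted location. The cost of the central agents is then not multiplied by $\rho$, and this slack pays for the imperfect first facility.

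\subsection{Related Work}

\paragraph{Two facilities without predictions.}
Opening facilities at the two extreme reports is strategyproof and has ratio $n-2$ for $n\ge3$~\cite{PT}. Lu et al.~\cite{LSWZ} proved a linear deterministic lower bound, which Fotakis and Tzamos~\cite{FT} made tight. Our deterministic lower bound uses the image-set technique of these two papers, but must work with profiles in which only $\delta n$ agents move. The randomized ratio $4$ of~\cite{LSWZ} was improved to $11/3$ by Ma and Peng~\cite{MP}, and to $(74+4\sqrt3)/23\approx3.519$ on the line by Jia~\cite{Jia}. The lower bound of $1.045$ by Lu, Wang and Zhou~\cite{LWZ} was raised to $(1+\sqrt2)/2\approx1.207$ in~\cite{MP}. The latter proof uses two profiles that differ in one agent, so it already applies to MAC predictions. Our bound comes from a finer analysis of the type of profile used in~\cite{LWZ}.

\paragraph{Predictions and fixed facilities.}
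Facility location mechanisms with predictions were introduced by Agrawal et al.~\cite{ABGOT} and by Xu and Lu~\cite{XL}. The work closest to ours is~\cite{BGT}. We take from it the plan of fixing one facility from the predictions, and the robustness argument behind Lemma~\ref{lem:robust}. Qin, Fang and Liu~\cite{QFL} also study the placement of a facility next to a prelocated one.

\section{Preliminaries}\label{sec:prelim}

For a multi-set $Y$ and a set $F$ of facilities, let $d(x,F)=\min_{f\in F}|x-f|$ and $\cost(Y,F)=\sum_{x\in Y}d(x,F)$. We omit braces when $F$ is a single point, and identify a set of agents with the multi-set of their locations. Let $\OPT=\min_{|F|\le2}\cost(X,F)$, and let $\ALG$ be the expected cost of the mechanism under discussion. We write $t_+=\max(t,0)$.

When one facility is at $0$, the \emph{saving} of an agent at $x$ from a second facility at $y$ is
\[
u_x(y):=|x|-\min(|x|,|x-y|).
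\]
For $x\ge0$ this equals $\min(y,2x-y)_+$. Always $0\le u_x(y)\le\min(|x|,|y|)$, and $u_x$ is $1$-Lipschitz.

An assignment of points to two centers can be \emph{uncrossed}: keeping the two cluster sizes and giving the leftmost points to the left center does not increase the cost.

\begin{definition}[Lopsided solution]
An \emph{$\ell$-lopsided solution} is a partition $(S,T)$ of the agents in which $|T|\le\ell$ and $T$ consists of the leftmost or of the rightmost agents. Its \emph{value} is $\cost(S,o_1)+\cost(T,o_2)$, where $o_1$ and $o_2$ are medians of $S$ and $T$. (If $T$ is empty, $o_2=o_1$.)
\end{definition}

By uncrossing, any assignment in which one center gets at most $\ell$ agents yields an $\ell$-lopsided solution of no larger value.

\section{$\delta$-Robustness of the Predicted Split}\label{sec:robust}

Both of our mechanisms begin by clustering the predictions.

\begin{definition}[$K$-split]
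Let $1\le K\le n/2$ be an integer. For $K\le k\le n-K$, let $V_k$ be the cost of serving the $k$ leftmost predictions from their median and the others from theirs. Fix $k$ minimizing $V_k$, and reflect the line if necessary so that $k\ge n/2$. Let $a\le b$ be the lower medians of the two parts, and put $H=\{a,b\}$, $D=b-a$ and $N=n-k$.
\end{definition}

We will often use two immediate properties.
\begin{enumerate}[nosep,label=(S\arabic*)]
\item At least $k/2$ predictions are $\le a$, and at most $k/2$ are $<a$. At least $N/2$ predictions are $\ge b$, and at most $N/2$ are $>b$.
\item Every assignment of the predictions to two centers, each receiving at least $K$ of them, costs at least $V_k\ge\cost(X',H)$.
\end{enumerate}
The next lemma adapts the robustness proof for balanced $k$-medians in~\cite{BGT}.

\begin{lem}\label{lem:robust}
If $K\ge10r$, then at least one of the following holds.
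\begin{enumerate}[nosep,label=\textup{(\Roman*)}]
\item $X$ has a $(K+r)$-lopsided solution of value $\OPT$.
\item The agents can be assigned to $a$ and $b$, with at most $N+r$ going to $b$, at a total cost $P\le\frac{K+r}{K-3r}\,\OPT$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ be an optimal pair for $X$. If (I) fails, both of its clusters have more than $K+r$ agents. Each then has at least $K$ correctly predicted agents, so $V_k\le\cost(X',G)$ by (S2).

Let $B$ be the set of wrongly predicted agents. Assign the agents outside $B$ as in the split, and those in $B$ to their nearest point of $H$. At most $N+r$ agents go to $b$. Let $P$ be the cost of this assignment and $\Delta$ the Hausdorff distance between $G$ and $H$. From $V_k\le\cost(X',G)$ we get
\[
P-\OPT\le\sum_{i\in B}\bigl(d(x_i,H)-d(x_i,G)\bigr)+\sum_{i\in B}\bigl(d(x'_i,G)-d(x'_i,H)\bigr)\le2r\Delta .
\]
Every center of either solution serves at least $K-r$ agents. For each such agent, the sum of her costs in the two solutions is at least the distance from that center to the other solution. Hence $(K-r)\Delta\le P+\OPT$. Combining the two inequalities gives (II).
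\end{proof}

\section{Deterministic Mechanism Design for $2$-Facility Location}\label{sec:det}

\subsection{A Lower Bound}

\begin{thm}\label{thm:detlower}
If $2\le r\le n/3$, every deterministic strategyproof mechanism has approximation ratio at least $r-1$.
\end{thm}

For $r>n/3$ we may use only $\lfloor n/3\rfloor$ errors, so the ratio is $\Omega(\delta n)$ for all $\delta<1/2$. We do not assume anonymity.

\begin{proof}
Suppose the ratio is $\alpha<r-1$. All predictions are $0$, and agents $r+1,\dots,n$ are at $0$ in every profile. There are at least $2r$ of them, so
\begin{equation}\label{eq:near}
\text{some facility is within }\tfrac{\alpha}{2r}\OPT\text{ of }0 .
\end{equation}
Agents at a common location cannot gain from a joint misreport, as one sees by changing their reports one at a time~\cite{LSWZ}. In particular, if there is a facility at $y$ and some agents move to $y$, there is still a facility at $y$.

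Let $z=(8r)^{r+2}$. For $1\le j<r$, let $\Pi_j(t)$ be the profile with agents $1,\dots,j$ at $t$, agent $r$ at $z$, and all others at $0$. Call $(j,t)$ \emph{served} if the outcome on $\Pi_j(t)$ has a facility at $t$.

\emph{Step 1: $(r-1,1)$ is served.} Let $O$ be the set of all facility locations that occur on the profiles $\Pi_{r-1}(t)$, $t\in\R$. On $\Pi_{r-1}(t)$ the agents at $t$ get a point of $O$ nearest to $t$. Hence $O$ is closed, and it consists of the $t$ for which $(r-1,t)$ is served. It contains $z$, because $\Pi_{r-1}(z)$ has optimal cost zero.

Suppose $1\notin O$. Let $y=\min(O\cap[1,z])$, $\varepsilon=(y-1)/3$ and $t=y-\varepsilon$. The unique point of $O$ nearest to $t$ is $y$, so $\Pi_{r-1}(t)$ has a facility at $y$. Move agent $r$ to $y$. Now $\OPT\le\varepsilon$, one facility is at $y$, and by~\eqref{eq:near} the other is within $\varepsilon/2$ of $0$. The $r-1$ agents at $t$ pay $\varepsilon$ each, which contradicts $\alpha<r-1$.

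\emph{Step 2: if $(j,t)$ is served, $j\ge2$ and $1\le t\le(8r)^{r-1}$, then $(j-1,w)$ is served for some $w\in[t,8rt]$.} Let $s=4rt$. The profile $\Pi_{j-1}(0)$ has a facility at $0$. So on $\Pi_{j-1}(s)$ the agents at $s$ pay at most $s$, and there is a facility at some $w\in[0,2s]$. If $w\ge t$, we move these agents to $w$ and are done.

Suppose $w<t$. Let $\Pi^*$ be obtained from $\Pi_{j-1}(s)$ by moving agent $j$ from $0$ to $t$. Its optimal cost is at most $rs$, so one facility is at least $z-r^2s>2s$. Call the other facility $v$. The agents at $s$ could report $t$ and obtain a facility at $t$, so $v\ge t$. Agent $j$ could report $0$ and obtain $w\in[0,t)$, so $v\le2t$.

Now move agent $r$ to $v$. Facilities at $0$ and $s$ show that $\OPT\le t+v\le2v$. One facility is still at $v$, and by~\eqref{eq:near} the other is at distance less than $v$ from $0$. So agent $1$ pays $s-v\ge(2r-1)v>\alpha\OPT$, a contradiction.

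\emph{Step 3.} By the first two steps, $(1,t)$ is served for some $1\le t\le(8r)^{r-2}$. On $\Pi_1(t)$ we have $\OPT\le t$, so the facilities are $t$ and a point within $t/2$ of $0$. Agent $r$ pays $z-t>\alpha t$, a contradiction.
\end{proof}

\subsection{A Matching Upper Bound}

\begin{thm}\label{thm:detupper}
For $r\ge1$ there is a deterministic strategyproof mechanism with approximation ratio $O(r)$.
\end{thm}

If $n<200r$ we use the two extreme reports~\cite{PT}. Otherwise we use Algorithm~\ref{alg:det}. It deters exaggeration by placing the facility beyond the winning report, a device that goes back to~\cite{LSWZ}.

\begin{alg}[\textsc{Predict-And-Overshoot}]\label{alg:det}
Compute the $10r$-split and translate so that $a=0$. Let $g=b$ if $N\ge30r$ and $g=0$ otherwise, and let $\tau=Ng$. Let $R_+=\max_i(x_i)_+$ and $R_-=\max_i(-x_i)_+$. Put $\pi=2\tau-g$ if $R_-\le\tau$, and $\pi=2R_-$ otherwise. Open facilities at $0$ and at
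\[
y=\begin{cases}
g&\text{if }R_+,R_-\le\tau\quad\text{(default)},\\
\max(R_+,\pi)&\text{if }R_+>\tau\text{ and }R_+\ge R_-\quad\text{(right wins)},\\
-\max(R_-,2\tau,2R_+)&\text{otherwise}\quad\text{(left wins)}.
\end{cases}
\]
\end{alg}

\begin{proof}[Proof of Theorem~\ref{thm:detupper}]
\emph{Strategyproofness.} Fix an agent at $x\ne0$, and compute $R_+,R_-,\pi$ from the other reports only.

If $x<0$, she saves only when left wins, and any such outcome is at most $-\max(R_-,2\tau,2R_+)$. If left wins when she is truthful, she gets her best point in this range. Otherwise $|x|\le\max(\tau,R_+)$, and no point in the range saves her anything.

Let $x>0$. Since $\pi$ is nondecreasing in $R_-$, any win of the right that she can cause is at least $\max(R_+,\pi)$. If right wins when she is truthful, she gets her best point in this range. If the default is also reachable, then $x>\tau$ and this point is $\max(x,2\tau-g)$, which is at least as close to $x$ as $g$ is. If truth gives the default, then $x\le\tau$, and $g$ is at least as close as every point $\ge2\tau-g$. If truth makes left win, then the default is unreachable and $\pi=2R_-\ge2x$, so no report saves her anything.

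\emph{Approximation.} Suppose first that $N\ge30r$ and (II) of Lemma~\ref{lem:robust} holds; note that $P\le2\OPT$. The default costs at most $P$. In any other outcome some agent has $|x_i|>ND$, so $P\ge(N-1)D$ and $\ALG\le\cost(X,0)\le P+(N+r)D\le3P$.

In all other cases there is a $31r$-lopsided solution $(S,T)$ of value $V\le2\OPT$, and $|T|\le11r$ if $N\ge30r$. We claim that $\tau\le10V$. This is trivial if $N<30r$. Otherwise, by (S1), $S$ has at least $N/2-12r\ge N/10$ agents in each of $(-\infty,0]$ and $[D,\infty)$, so $V\ge ND/10$.

Similarly, $S$ has at least $n/4-32r\ge n/12$ agents in each of $(-\infty,0]$ and $[0,\infty)$. Thus $|o_1|\le12V/n\le V$ and $\cost(S,0)\le13V$. Every agent is within $V$ of her center, so $S\subseteq[-2V,2V]$. If $|o_2|\le21V$, each agent of $T$ pays at most $22V$. Otherwise the report farthest from $0$ belongs to $T$. Its distance from $0$ exceeds $2\tau$ and twice that of any report on the other side, so $y$ equals this report and each agent of $T$ pays at most $2V$. In both cases $\ALG\le13V+31r\cdot22V=O(r)\cdot\OPT$.
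\end{proof}

\section{Randomized Mechanism Design for $2$-Facility Location}\label{sec:rand}

We first give the rule for the second facility (Section~\ref{sec:second}) and analyze the choice of the first (Section~\ref{sec:first}). Section~\ref{sec:mech} combines them, and Section~\ref{sec:lower} gives the lower bound.

\subsection{The Second Facility Location Problem}\label{sec:second}

Let the first facility be fixed at $0$. For $t\in[0,\infty]$ define
\[
M(t):=\int_0^1\min\Bigl\{t,\ \frac cq,\ \frac{2c}{1-q}\Bigr\}\,dq .
\]
For $t\ge3c$ we have $M(t)=2c\ln(3/2)+c\ln3=1$. The function $M$ is concave, and it is an increasing bijection from $[0,3c]$ to $[0,1]$. We write $M^{-1}$ for its inverse on this range.

Our rule takes a list $Y=(y_1,y_2,\dots)$ and two parameters that do not depend on the reports: a default location $g\in\R$ and a cap $\lambda\in(0,\infty]$. We use the convention $\infty\cdot0=0$.

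\begin{alg}[$\CQ(Y;g,\lambda)$]\label{alg:cq}
Give each entry $y_j$ the weight $|y_j|$. Let $W_+$ and $W_-$ be the total weights of the positive and of the negative entries, and let $W=W_++W_-$. For each side $\sigma\in\{+,-\}$ with $W_\sigma>0$, put
\[
\theta_\sigma=\min\Bigl\{\lambda,\ \frac{M^{-1}(W_\sigma/W)}{W_\sigma}\Bigr\}.
\]
Order the entries of side $\sigma$ by increasing distance from $0$. Let $A_j$ and $B_j$ be the total weights before and after $y_j$ in this order. Return $y_j$ with probability
\begin{equation}\label{eq:pj}
p_j=|y_j|\int_0^1\min\Bigl\{\theta_\sigma,\ \frac{c}{A_j+s|y_j|},\ \frac{2c}{B_j+(1-s)|y_j|}\Bigr\}\,ds .
\end{equation}
Entries equal to $0$ have $p_j=0$. With the remaining probability $p_0$, return $g$.
\end{alg}

Equivalently, $p_j$ is the integral of $\min\{\theta_\sigma,c/w,2c/(W_\sigma-w)\}$ over $w\in[A_j,A_j+|y_j|]$. So the order of equal entries does not affect the output distribution, and side $\sigma$ receives total probability
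\begin{equation}\label{eq:side}
M(\theta_\sigma W_\sigma)=\min\{M(\lambda W_\sigma),\,W_\sigma/W\}.
\end{equation}
In particular $p_0\ge0$, and $p_0=0$ if $\lambda=\infty$ and $W>0$. Put $W_{\max}=\max(W_+,W_-)$.

\begin{lem}[Incentives]\label{lem:sp}
Fix $x\ge0$, the parameters, and all entries of $Y$ but one. Let $f(z)$ be the expected saving of an agent at $x$ when the remaining entry is $z$. Then \textup{(i)} $f$ is nondecreasing on $(-\infty,0]$; \textup{(ii)} $f(z)\le f(x)$ for $0\le z\le x$; and \textup{(iii)} $f$ is nonincreasing on $[x,\infty)$. The mirror statement holds for $x\le0$.
\end{lem}

\begin{lem}[Cost]\label{lem:cost}
Let $y$ be the output of $\CQ(Y;g,\lambda)$. For every $o\in\R$,
\[
\E\cost(Y,\{0,y\})\le\rho\cost(Y,\{0,o\})+p_0W_{\max}.
\]
\end{lem}

\begin{lem}[The default location]\label{lem:default}
Let $g,U>0$, and let $y$ be the output of $\CQ(Y;g,c/U)$.
\begin{enumerate}[nosep,label=\textup{(\roman*)}]
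\item $p_0\,(W_{\max}-U)\le U/6$.
\item If a multi-set $X\supseteq Y$ satisfies $\sum_{x\in X}u_x(s)\le\beta U$ for all $s\in[g/2,g]$, then
\[
\E\cost(X,\{0,y\})\le(1+2c\beta)\cost(X,\{0,g\}).
\]
\end{enumerate}
\end{lem}

These lemmas are proved in Appendix~\ref{app:second}. The first two, with $\lambda=\infty$, give the following.

\begin{thm}\label{thm:second}
$\CQ(X;0,\infty)$ is a strategyproof $\rho$-approximation for second facility location on a line.
\end{thm}

This analysis is tight. In Example~\ref{ex:three} with $s\ge1$, the point $2$ is selected with probability $c\ln(1+2/s)$, so the expected cost tends to $1+2c$.

\subsection{Choosing the First Facility}\label{sec:first}

If $\delta>10^{-6}$ we run the $4$-approximate strategyproof mechanism of~\cite{LSWZ}, whose ratio is $\rho+O(\delta)$ in this range. If $\delta\le10^{-6}$ and $n<10^6$, then $r=0$ and we output an optimal solution for $X'$. So from now on $\delta\le10^{-6}$ and $n\ge10^6$.

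We use the $K$-split with $K=\lfloor n/20000\rfloor$. Note that $r/K\le21000\,\delta<1/10$. Let $m\in[a,b]$ be the lower median of $X'$. Let $\bar X$ be obtained from $X'$ by moving each point to the nearest point of $[a,b]$, and put
\[
Q=\cost(\bar X,m),\qquad J=\cost(\bar X,H),\qquad C=\cost(\bar X,a),\qquad U=C-J .
\]
Then $U=\cost(X',a)-\cost(X',H)$ is the predicted total saving from opening $b$ in addition to $a$. By (S1), at least $N/2$ points of $\bar X$ lie at each of $a$ and $b$. Hence
\begin{equation}\label{eq:QU}
Q\ge ND/2\qquad\text{and}\qquad U\ge ND/2 .
\end{equation}

\begin{definition}
The predictions are \emph{clustered} if $N\ge1000K$ and $Q>2J$.
\end{definition}

We will open the first facility at $a$ if the predictions are clustered, and at $m$ otherwise. Clustered predictions have $D>0$. The next lemma shows that $a$ is then a good enough substitute for the median.

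\begin{lem}\label{lem:clustered}
Suppose the predictions are clustered, and translate so that $a=0$. Then
\begin{enumerate}[nosep,label=\textup{(\roman*)}]
\item $\sum_{x\in X'}u_x(s)\le U$ for all $s\in[D/2,D]$;
\item $C+U/6\le\frac{47}{24}\,Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Assign each prediction to the nearer of $0$ and $s$. By (S1), each center receives at least $N/2\ge K$ predictions. So $\cost(X',\{0,s\})\ge\cost(X',H)$ by (S2).

(ii) The $k$-th smallest prediction is at most $D/2$, since otherwise reassigning it to $b$ would contradict (S2). Hence $0\le m\le D/2$. Every point $x$ satisfies $|x-m|+d(x,H)\ge d(m,H)=m$, so $Q+J\ge nm$. When a center moves from $m$ to $0$, at least $n/4$ points of $\bar X$ gain $m$ and the others lose at most $m$. Thus $C\le Q+nm/2\le(3Q+J)/2$. Using $J<Q/2$,
\[
C+\frac U6=\frac{7C-J}6\le\frac{21Q+5J}{12}\le\frac{47}{24}\,Q.\qedhere
\]
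\end{proof}

\subsection{The $2$-Facility Location Algorithm}\label{sec:mech}

\begin{alg}[\textsc{Predict-And-Sample-Extremes}]\label{alg:main}\leavevmode
\begin{enumerate}[nosep]
\item If the predictions are clustered, set $(h,g,\lambda,L)=(a,\,b,\,c/U,\,2K)$. Otherwise set $(h,g,\lambda,L)=(m,\,m,\,\infty,\,1001K)$. Translate so that $h=0$.
\item Let $Y$ consist of the $L$ largest of the numbers $\max(x_i,0)$ and the $L$ smallest of the numbers $\min(x_i,0)$, where the $x_i$ are the reports.
\item Open facilities at $0$ and at $\CQ(Y;g,\lambda)$.
\end{enumerate}
\end{alg}

\begin{thm}\label{thm:main}
Algorithm~\ref{alg:main} is strategyproof, and its expected approximation ratio is at most $1+\frac{2}{\ln(27/4)}+O(\delta)$.
\end{thm}

We first compare the mechanism with lopsided solutions.

\begin{lem}\label{lem:lopsided}
If $X$ has an $L$-lopsided solution $(S,T)$ of value $V$, then $\ALG\le\rho V$.
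\end{lem}

\begin{proof}
At least $n/4-r\ge L$ agents lie in each of $(-\infty,0]$ and $[0,\infty)$. So $Y$ consists of the $L$ leftmost and the $L$ rightmost agents, and $T\subseteq Y$. Let $I\subseteq S$ be the set of the other $n-2L$ agents, and let $U_I=\sum_{x\in I}u_x(g)$.

The expected cost of $I$ is at most $\cost(I,0)-p_0U_I$. For $Y$ we use Lemma~\ref{lem:cost} with $o=o_2$, together with
\[
\cost(Y,\{0,o_2\})\le\cost(T,o_2)+\cost(Y\setminus T,o_1)+2L|o_1|=V-\cost(I,o_1)+2L|o_1| .
\]
It therefore suffices to show that
\begin{equation}\label{eq:goal}
\cost(I,0)+2\rho L|o_1|+p_0(W_{\max}-U_I)\le\rho\cost(I,o_1).
\end{equation}

\emph{Case 1: the predictions are not clustered.} Then $m=0$ and $p_0W_{\max}=U_I=0$. At least $\nu=n/2-r-L\ge0.44n$ agents of $I$ lie in each of $(-\infty,0]$ and $[0,\infty)$. Hence $\cost(I,o_1)\ge\nu|o_1|$ and
\[
\cost(I,0)\le\cost(I,o_1)+(|I|-2\nu)|o_1|=\cost(I,o_1)+2r|o_1| .
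\]
Since $2r+2\rho L\le0.21n\le(\rho-1)\nu$, inequality~\eqref{eq:goal} follows.

\emph{Case 2: the predictions are clustered.} Then $a=0$, $g=D$ and $L=2K$. By (S1), at most $k/2+r$ agents are $<0$ and at most $N/2+r$ are $>D$. Both numbers are less than $(n-L)/2\le|S|/2$, so $o_1\in[0,D]$.

Let $Z=\sum_{x\in I}d(x,[0,D])$. The projection of $I$ onto $[0,D]$ is obtained from $\bar X$ by changing at most $r$ points and deleting $2L$ points. Also, $m$ is a median of $\bar X$. Consequently
\[
\cost(I,0)\le Z+C+rD,\qquad \cost(I,o_1)\ge Z+Q-(2L+r)D,\qquad U_I\ge U-(2L+r)D .
\]
By Lemma~\ref{lem:default}(i), $p_0(W_{\max}-U_I)\le U/6+(2L+r)D$. As $L=2K$ and $r\le K$, inequality~\eqref{eq:goal} follows from
\[
C+U/6+(6+9\rho)KD\le\rho Q .
\]
By~\eqref{eq:QU}, $(6+9\rho)KD\le25KD\le ND/40\le Q/20$. So by Lemma~\ref{lem:clustered}(ii) the left side is at most $(\frac{47}{24}+\frac1{20})Q\le2.01\,Q\le\rho Q$.
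\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Strategyproofness.} The parameters $h,g,\lambda,L$ do not depend on the reports. Consider an agent at $x\ge0$; the other side is symmetric. Among the other agents, let $v_+$ be the $L$-th largest value of $\max(x_i,0)$, and $v_-$ the $L$-th smallest value of $\min(x_i,0)$. If she reports $z$, then $Y$ consists of $2L-2$ entries that do not depend on $z$, together with $\max(z,v_+)$ and $\min(z,v_-)$.

By Lemma~\ref{lem:sp}(i), replacing $\min(z,v_-)$ by $v_-$ does not hurt her. Neither does replacing $\max(z,v_+)$ by $\max(x,v_+)$, because by parts (ii) and (iii) the latter is a best entry for her in $[v_+,\infty)$. The resulting list is the truthful one.

\emph{Approximation.} Apply Lemma~\ref{lem:robust}. If (I) holds, then $K+r\le L$, and Lemma~\ref{lem:lopsided} gives $\ALG\le\rho\,\OPT$. Assume (II), so that $\cost(X,H)\le P$. There are three cases.

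If $N<1000K$, then $N+r\le1001K=L$, and Lemma~\ref{lem:lopsided} gives $\ALG\le\rho P$.

If $N\ge1000K$ and $Q\le2J$, then a facility is opened at $m$. Let $Z=\sum_id(x_i,[a,b])$. By~\eqref{eq:QU}, $rD\le Q/500$. Hence
\[
\ALG\le\cost(X,m)\le Z+Q+rD\le Z+\tfrac{501}{500}Q,\qquad
P\ge Z+J-rD\ge Z+\tfrac{249}{500}Q .
\]
Since $501/249<\rho$, again $\ALG\le\rho P$.

Otherwise the predictions are clustered. For $s\in[D/2,D]$, Lemma~\ref{lem:clustered}(i) and~\eqref{eq:QU} give $\sum_{x\in X}u_x(s)\le U+rD\le(1+2r/N)U$. By Lemma~\ref{lem:default}(ii), $\ALG\le(\rho+4cr/N)P$.

Thus in every case
\[
\ALG\le\Bigl(\rho+\frac{4cr}{1000K}\Bigr)\frac{K+r}{K-3r}\,\OPT\le(\rho+2\cdot10^5\,\delta)\,\OPT.\qedhere
\]
\end{proof}

\subsection{A Lower Bound}\label{sec:lower}

\begin{thm}\label{thm:randlower}
Fix $\delta>0$. If for infinitely many $n$ there is a randomized strategyproof mechanism with ratio at most $\alpha$, then
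\[
\alpha\ge1+\frac4{7e^{10/7}-11}>1.219 .
\]
In particular, this bound holds for mechanisms without predictions.
\end{thm}

The proof uses only two wrong predictions. It is given in Appendix~\ref{app:lower}.

\section{Conclusion and Future Directions}

With MAC predictions, the deterministic ratio for two facilities on a line is proportional to the number of errors, while the optimal randomized ratio for small $\delta$ lies between $1.219$ and $2.048$. Closing this gap is the main open problem. The proof of Theorem~\ref{thm:randlower} also applies when one facility is fixed, so the same gap appears in second facility location. Our sampling rule for that problem always opens the facility at a report. Combining it with the overshooting used in Algorithm~\ref{alg:det} may lead to a better ratio. It would also be useful to improve the dependence on $\delta$, and to find an analogue of weighted quantiles in other metric spaces.

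\appendix

\section{Second Facility Location Proofs}\label{app:second}

The derivative $M'(t)$ is the measure of the set of $q\in(0,1)$ with $t<\min\{c/q,\,2c/(1-q)\}$. Hence $M$ is continuously differentiable and $1$-Lipschitz, and
\begin{equation}\label{eq:Mprime}
tM'(t)=\min\{t,\ c,\ 3c-t\}\qquad(0<t\le3c).
\end{equation}
We have $c>1/4$ and $3c-t\ge M(3c)-M(t)=1-M(t)$. It follows that
\begin{equation}\label{eq:elastic}
tM'(t)\ge q(1-q)\qquad\text{whenever }0<q<1\text{ and }M(t)\le q\le t .
\end{equation}

\begin{clm}\label{clm:mono}
Each of $\theta_+,\theta_-,p_0$ is nonincreasing in $W_+$ and in $W_-$ wherever it is defined. Moreover, $\theta_+W_-\le1$, $\theta_-W_+\le1$ and $p_0\le1-M(\lambda W_{\max})$.
\end{clm}

\begin{proof}
Let $W_+>0$ and $t=M^{-1}(W_+/W)$, so that $\theta_+=\min\{\lambda,t/W_+\}$. This is nonincreasing in $W_-$. If $W_-=0$, then $t=3c$, and it is also nonincreasing in $W_+$. If $W_->0$, then $t$ increases with $W_+$, and
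\[
\frac t{W_+}=\frac1{W_-}\cdot\frac{t\,(1-M(t))}{M(t)} .
\]
The last fraction has logarithmic derivative $\frac1t-\frac{M'(t)}{M(t)(1-M(t))}$, which is at most $0$ by~\eqref{eq:elastic} with $q=M(t)$. It tends to $1$ as $t\to0$. This proves the assertions about $\theta_+$, and those about $\theta_-$ are symmetric.

For $p_0$ we may assume $\lambda<\infty$, and by symmetry we vary only $W_+$. If $W_-=0$, then $p_0=1-M(\lambda W_+)$. Otherwise, by~\eqref{eq:side}, $1-p_0$ is the minimum of the four functions
\[
1,\qquad M(\lambda W_+)+M(\lambda W_-),\qquad \frac{W_+}W+M(\lambda W_-),\qquad M(\lambda W_+)+\frac{W_-}W .
\]
The first three are nondecreasing in $W_+$. It suffices to show that the fourth has nonnegative derivative at every $W_+>0$ where it attains the minimum. With $t=\lambda W_+$ and $q=W_+/W$, this derivative is $(tM'(t)-q(1-q))/W_+$. At such a point $M(t)\le q$ and $W_-/W\le M(\lambda W_-)\le\lambda W_-$. The latter gives $\lambda W\ge1$, that is, $q\le t$. So~\eqref{eq:elastic} applies.

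Finally, if $p_0>0$ and $W>0$, then $M(\lambda W_\sigma)/W_\sigma<1/W$ for some side $\sigma$. By concavity this also holds for the heavier side, which therefore receives probability $M(\lambda W_{\max})$. In the remaining cases the bound on $p_0$ is trivial.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sp}]
We may assume $x>0$. Claim~\ref{clm:mono} and~\eqref{eq:pj} give two facts.
\begin{enumerate}[nosep,label=(\alph*)]
\item Suppose the variable entry moves away from $0$ on its own side. Then $p_0$ does not increase, and neither does the probability of any other entry that it does not overtake. If it overtakes no entry, its own probability per unit of weight does not increase.
\item Changing the variable entry from $0$ to any value increases neither $p_0$ nor the probability of any other entry.
\end{enumerate}
Indeed, in each case the relevant $A_j$, $B_j$ and $|y_j|$ can only grow, and $\theta_\sigma$ can only shrink.

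Part (i) follows from (a), because only positive entries and the default can give a positive saving.

For part (iii), it suffices to compare values $x\le z<z'$ with no other entry strictly between them. Order ties so that nothing is overtaken. By (a), the contributions of the other entries and of the default to $f$ do not increase. The variable entry contributes its probability per unit of weight times $z\,u_x(z)=z(2x-z)_+$. Neither factor increases from $z$ to $z'$.

For part (ii), write $\Pr_z$ for the output distribution when the variable entry is $z$. Then
\[
f(z)=\int_0^x\Pr\nolimits_z\bigl([x-s,x+s]\bigr)\,ds .
\]
Fix $0<s<x$ and let $\Gamma=[x-s,x+s]$. We show that $\Pr_z(\Gamma)\le\Pr_x(\Gamma)$. If $z\in\Gamma$, then moving from $z$ to $x$ overtakes only entries in $\Gamma$. By (a), the probability of the complement of $\Gamma$ does not increase. If $z\notin\Gamma$, then (b) gives $\Pr_z(\Gamma)\le\Pr_0(\Gamma)$. Since $x\in\Gamma$, (b) also gives $\Pr_x(\R\setminus\Gamma)\le\Pr_0(\R\setminus\Gamma)$. Together these yield the claim.
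\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
The case $o=0$ is trivial, and by symmetry we may assume $o>0$. Put $\ell_x(y)=(u_x(o)-u_x(y))_+$ and $\ell(y)=\sum_{x\in Y}\ell_x(y)$. Then $\cost(Y,\{0,y\})\le\cost(Y,\{0,o\})+\ell(y)$. Only entries $x>0$ contribute to $\ell(y)$, and for them
\[
\ell_x(y)\le\min\{x,\ (2x-o)_+,\ |y-o|\}.
\]
In particular $\ell(y)\le W_+$ for every $y$, so the default contributes at most $p_0W_{\max}$. It remains to show that for every entry $y=y_j\notin\{0,o\}$,
\begin{equation}\label{eq:charge}
p_j\,\ell(y)\le2c\cdot d(y,\{0,o\}).
\end{equation}

If $y<0$, then $p_j\ell(y)\le|y|\,\theta_-W_+\le|y|\le2c|y|$ by Claim~\ref{clm:mono}.

If $0<y<o$, only entries $x>y$ contribute. For these, $y\,\ell_x(y)\le x\min(y,o-y)$. Hence $y\,\ell(y)\le B_j\,d(y,\{0,o\})$. Since $p_jB_j\le2cy$ by~\eqref{eq:pj}, we get~\eqref{eq:charge}.

If $y>o$, only entries $o/2<x<y$ contribute. We claim that $y\,\ell_x(y)\le2x(y-o)$ for these. If $y\le2x$, this follows from $\ell_x(y)\le y-o$. If $y>2x$, then $y\,\ell_x(y)\le y(2x-o)\le2x(y-o)$. Hence $y\,\ell(y)\le2A_j(y-o)$. Since $p_jA_j\le cy$ by~\eqref{eq:pj}, we again get~\eqref{eq:charge}.
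\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:default}]
(i) Let $s=W_{\max}/U$. By Claim~\ref{clm:mono}, $p_0\le1-M(cs)$. So it suffices to show that $(s-1)(1-M(cs))\le1/6$ for $1\le s\le3$. For $s\in[1,2]$, equation~\eqref{eq:Mprime} gives $M(cs)=c+c\ln s\ge c+c(s-1)\ln2$. The product is therefore at most $(1-c)^2/(4c\ln2)<0.16$. For $s\in[2,3]$,
\[
1-M(cs)=c\int_s^3\frac{3-v}v\,dv\le\frac c4(3-s)^2 ,
\]
and $(s-1)(3-s)^2\le1$. The product is then at most $c/4<0.14$.

(ii) Put $\ell_x(y)=(u_x(g)-u_x(y))_+$, which vanishes unless $x>g/2$. We claim that for every $y$ there is an $s\in[g/2,g]$ such that
\begin{equation}\label{eq:def}
|y|\,\ell_x(y)\le2\,d(y,\{0,g\})\,u_x(s)\qquad\text{for all }x>g/2 .
\end{equation}
If $y\le g/2$ or $y\ge2g$, then $|y|\le2d(y,\{0,g\})$, and we take $s=g$. If $g/2<y\le g$, we take $s=g/2$ and use $\ell_x(y)\le g-y$ and $y\le g=2u_x(g/2)$. If $g<y<2g$, we take $s=y/2$. For $x\ge y/2$ we have $\ell_x(y)\le y-g$ and $y=2u_x(s)$. For $g/2<x<y/2$ we have $\ell_x(y)\le2x-g$ and $u_x(s)=2x-y/2$, and
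\[
2(y-g)(2x-y/2)-y(2x-g)=(2g-y)(y-2x)\ge0 .
\]
This proves~\eqref{eq:def}. Since $p_j\le c|y_j|/U$, we obtain $p_j\sum_{x\in X}\ell_x(y_j)\le2c\beta\,d(y_j,\{0,g\})$. Summing over the entries of $Y\subseteq X$ bounds the expected excess over $\cost(X,\{0,g\})$ by $2c\beta\cost(X,\{0,g\})$.
\end{proof}

\section{Proof of the Randomized Lower Bound}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:randlower}]
Let all predictions be $0$, and let $n$ be large enough that $r\ge2$. For $s,t>0$, place agent $1$ at $s$, agent $2$ at $-t$, and the others at $0$. Then $\OPT\le\min(s,t)$. The expected distance from $0$ to the nearer facility is at most $\alpha\min(s,t)/(n-2)$. So replacing that facility by $0$ changes the expected cost of any fixed point by $o(1)$ as $n\to\infty$. Let $y$ be the other facility, and define the following functions of $(s,t)$:
\[
U_1=\E\,u_s(y),\qquad U_2=\E\,u_{-t}(y),\qquad q_1=\Pr(y>0),\qquad q_2=\Pr(y<0).
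\]
By Tychonoff's theorem, these functions have a cluster point in the topology of pointwise convergence as $n\to\infty$. It consists of nonnegative functions that satisfy
\begin{gather}
U_1\le sq_1,\qquad U_2\le tq_2,\qquad q_1+q_2\le1,\qquad U_1+U_2\ge s+t-\alpha\min(s,t),\label{eq:feas}\\
0\le U_1(s,t)-U_1(s',t)\le2(s-s')\,q_1(s,t)\qquad(0<s'<s),\label{eq:ic}
\end{gather}
and the analogue of~\eqref{eq:ic} for agent $2$. Here~\eqref{eq:ic} follows from strategyproofness, because $u_s(y)-u_{s'}(y)$ lies in $[0,2(s-s')]$ and vanishes for $y\le0$.

The nonnegative solutions of these constraints form a nonempty compact convex set. It is preserved by exchanging the two agents, and by the rescalings that replace $U_i(s,t)$ with $U_i(\kappa s,\kappa t)/\kappa$ and $q_i(s,t)$ with $q_i(\kappa s,\kappa t)$, for $\kappa>0$. These maps are continuous and affine, and they commute. By the Markov--Kakutani theorem they have a common fixed point. For this solution put $\phi(s)=U_1(s,1)$, $q(s)=q_1(s,1)$ and $\gamma=\alpha-1$. Then $U_2(s,1)=s\phi(1/s)$ and $q_2(s,1)=q(1/s)$. The function $\phi$ is Lipschitz, $\phi(0^+)=0$, and $\phi'\le2q$ almost everywhere.

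\emph{An upper bound on $\phi$.} Let $0<s\le1$. By~\eqref{eq:feas}, $\phi(s)+1-q(s)\ge1-\gamma s$. Thus $\phi'\le2\phi+2\gamma s$ almost everywhere, and integrating gives
\begin{equation}\label{eq:up}
\phi(s)\le\frac\gamma2\bigl(e^{2s}-1-2s\bigr).
\end{equation}

\emph{A lower bound on $\phi$.} Let $\xi(s)=\phi(s)+s\phi(1/s)-1+\gamma s$, which is nonnegative on $(0,1]$ by~\eqref{eq:feas}. Differentiating shows that, almost everywhere,
\[
(1+s)\phi'(s)-\phi(s)+1+\xi(s)-s\xi'(s)=\phi'(s)+\phi'(1/s)\le2q(s)+2q(1/s)\le2 .
\]
Define $\Psi(s)=\frac{\phi(s)+1}{1+s}-\frac{s\,\xi(s)}{(1+s)^2}$. Almost everywhere on $(0,1]$,
\[
\Psi'=\frac{(1+s)\phi'-\phi-1-s\xi'}{(1+s)^2}-\frac{(1-s)\xi}{(1+s)^3}\le0 .
\]
As $\Psi$ is locally Lipschitz, $\Psi(s)\ge\Psi(1)=(3-\gamma)/4$. Hence
\begin{equation}\label{eq:down}
\phi(s)\ge\frac{(3-\gamma)(1+s)}4-1 .
\end{equation}
At $s=5/7$, inequalities~\eqref{eq:up} and~\eqref{eq:down} give $(2-3\gamma)/7\le\frac\gamma2\bigl(e^{10/7}-\frac{17}7\bigr)$. This rearranges to $\gamma\ge4/(7e^{10/7}-11)$.
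\end{proof}

\end{document}
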